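\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{On total periodicity and aperiodicity in tilings by convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct sets of twelve convex polyhedra in $\RR^3$ whose space of translational tilings is a four-dimensional torus with a linear action. Some of these sets tile only periodically, yet in uncountably many ways. Others are aperiodic, with a minimal and equicontinuous action. None of the tilings has a fault. Thus the planar theorems of Kenyon and of Meyerovitch and Salo fail in dimension three, even for convex tiles. In dimension four and above we show that a pointwise periodic tiling action need not be equicontinuous.
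\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be a finite set of tiles in $\RR^d$, and let $X_\T$ be the compact space of all tilings by their translates, with the Fell topology as in \cite{MS}. Following Meyerovitch and Salo, call $\T$ \textbf{totally periodic} if every tiling has $d$ independent periods, that is, if $\RR^d\curvearrowright X_\T$ is pointwise periodic. The set $\T$ has \textbf{finite local complexity} if touching tiles occur in only finitely many relative positions. The following is \cite[Question 6.17]{MS}, for the class of tiles used there in the plane.

\begin{question}\label{q:main}
Must a totally periodic finite set of tiles homeomorphic to balls have finite local complexity?
\end{question}

A totally periodic set of finite local complexity has finitely many tilings up to translation \cite[Theorem 6.16]{MS}. For $d=2$ the answer to Question \ref{q:main} is positive \cite[Theorem 1.5]{MS}, although disconnected tiles give a counterexample \cite[Example 6.22]{MS}. The planar result rests on Kenyon's rigidity theorem \cite{Ke}, by which discs without finite local complexity admit a tiling that can be sheared along a straight line (see also \cite{Fr}).

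In space, parts of a tiling may slide along a plane or along any other cylinder. We say that a tiling has a \textbf{fault} if the union of a non-empty proper subfamily of its tiles is invariant under a line of translations. Our first result shows that in dimension three the tiles can move even when there is no fault.

\begin{thm}\label{thm:periodic}
There is a set of twelve convex polyhedra in $\RR^3$, with integer vertices, that is totally periodic and has uncountably many tilings up to translation. It does not have finite local complexity, and none of its tilings has a fault.
\end{thm}

The same construction gives aperiodic tiles of an unusual kind.

\begin{thm}\label{thm:aperiodic}
There is a set $\T$ of twelve convex polyhedra in $\RR^3$ for which $\RR^3\curvearrowright X_\T$ is topologically conjugate to a free and minimal action by translations of a four-dimensional torus. In particular, $\T$ is aperiodic and the action is equicontinuous.
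\end{thm}

Under finite local complexity, equicontinuity forces periodicity, by work of Barge and Olimb \cite{BO} and Kellendonk and Lenz \cite{KL}. A fault line rules out equicontinuity, so by Kenyon's theorem no set of discs in the plane is both aperiodic and equicontinuous. Non-periodic equicontinuous Delone sets were constructed in \cite{KL}. We know of no earlier set of balls whose shapes alone enforce a free, minimal and equicontinuous action. This is the point of Theorem \ref{thm:aperiodic}, since a single tile now suffices for aperiodicity in $\RR^3$ \cite{OA,Ts}.

Incommensurable lengths were used to force aperiodicity by Nowak and Weinberger \cite[Section 5.2]{NW}, whose tiles slide along a fault. Motions in which each tile has a constant velocity were studied by Greb\'ik, Greenfeld, Rozho\v{n} and Tao \cite{GGRT}. In their three-dimensional example the moving parts are columns.

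Meyerovitch and Salo begin by asking when a pointwise periodic transformation group is compact \cite[Question 1.1]{MS}. The action in Theorem \ref{thm:periodic} does factor through a compact group. In higher dimensions this can fail too.

\begin{thm}\label{thm:four}
For every $d\ge4$ there is a totally periodic finite set $\T$ of polyhedra homeomorphic to balls in $\RR^d$ for which $\RR^d\curvearrowright X_\T$ is not equicontinuous. Uncountably many lattices occur as stabilizers.
\end{thm}

\begin{cor}
For $d\ge 2$, the answer to Question \ref{q:main} is positive if and only if $d=2$.
\end{cor}

We now describe the twelve polyhedra. Write $w=(w_0,w_1,w_2,w_3)\in\RR^4$, with indices modulo $4$ and standard basis $e_0,\dots,e_3$. The eight linear forms $w_j\pm w_{j+1}$, taken up to sign, are the \textbf{face forms}. Put
\[
V=\{v\in\{\pm1\}^4:\ v_0=1,\ v_0v_1v_2v_3=1\},\qquad \ell^v_j(w)=v_jw_j-v_{j+1}w_{j+1},
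\]
so that $\sum_j\ell_j^v=0$. Consider the prisms
\begin{align*}
O_k&=\{w:\ |w_k|+|w_{k-1}|\le\tfrac12,\ |w_k|+|w_{k+1}|\le\tfrac12\}, && k\in\ZZ/4\ZZ,\\
S_v&=\{w:\ \ell^v_j(w)\ge-\tfrac14\ \text{ for all } j\}, && v\in V.
\end{align*}
A linear form $t=\sum t_jw_j$ is \textbf{admissible} if it is not a linear combination of three face forms. For such $t$, let $E_t=\ker t\cong\RR^3$. Let $\T_t$ consist of the four octahedra $O_k\cap E_t$ and the eight tetrahedra $\pm S_v\cap E_t$. Finally, let
\[
\Lambda=\{z\in\ZZ^4:\ z_0\equiv z_2,\ z_1\equiv z_3 \pmod 2\}.
\]
Theorems \ref{thm:periodic} and \ref{thm:aperiodic} are consequences of the following classification.

\begin{thm}\label{thm:main}
For every compact set $K$ of admissible forms there is a non-zero polynomial $F\in\ZZ[t_0,\dots,t_3]$ with the following property. If $t\in K$ and $F(t)\ne0$, then $E_t\curvearrowright X_{\T_t}$ is topologically conjugate to the translation action of $E_t$ on $\RR^4/\Lambda$. Moreover, $\T_t$ does not have finite local complexity, and none of its tilings has a fault.
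\end{thm}

Section \ref{sec:edges} records an equation that holds along the edges of every tiling. It is a local form of Hadwiger's invariants (compare \cite{LL}). In Section \ref{sec:prisms} we obtain tilings as sections of a periodic structure in higher dimension, in the tradition of de Bruijn \cite{dB}. The main task is to exclude all other tilings, since the tiles carry no markings. Section \ref{sec:coding} shows that a large patch of one of our tilings has only one extension. The passage from balls to half-spaces there follows Boyle and Lind \cite{BL} and \cite[Section 3]{MS}. Section \ref{sec:class} finds such a patch in every tiling. Theorem \ref{thm:four} is proved in Section \ref{sec:four}, independently of the rest.

\section{Colors and edges}\label{sec:edges}

Until Section \ref{sec:four}, $t$ is admissible, $E=E_t$, and a tile is a translate of a member of $\T_t$. Any three face forms are linearly independent on $\RR^4$, and by admissibility also on $E$.

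\begin{defn}[Colors]
The prism $O_k$ is invariant along $e_{k+2}$, and $\pm S_v$ are invariant along $v$. We call this vector the \textbf{color} of the prism and of the corresponding tiles. There are four \textbf{octahedral} colors and four \textbf{tetrahedral} colors.
\end{defn}

Each color $A$ is annihilated by exactly four face forms, which we call the forms of $A$. They are $w_k\pm w_{k-1}$ and $w_k\pm w_{k+1}$ for $A=e_{k+2}$, and $\ell^v_0,\dots,\ell^v_3$ for $A=v$. In particular $t(A)\neq0$. Translating a prism of color $A$ by $z\in\RR^4$ translates its section by
\[
\pi_A(z)=z-\frac{t(z)}{t(A)}A .
\]
Each of the six pairs of forms of $A$ gives the direction of exactly two edges among the members of $\T_t$ of color $A$. These are two opposite edges of the octahedron, or one edge of each tetrahedron.

\begin{lem}\label{lem:quadrants}
Each pair $\ell,\ell'$ of forms of a color $A$ belongs to exactly one other color $B$. The dihedral angles at the four corresponding edges are the four quadrants $\{\pm\ell\ge0,\ \pm\ell'\ge0\}$, and those of the same color are opposite.
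\end{lem}

\begin{proof}
The shapes of each color are permuted by $w\mapsto-w$, so it suffices to compare the signs of $\ell\ell'$ on the dihedral angles. There are three kinds of pairs.
\begin{enumerate}
\item[(i)] The pair $w_k\pm w_{k+1}$ belongs to the colors of $O_k$ and $O_{k+1}$. The product $w_k^2-w_{k+1}^2$ is non-positive on the angles of $O_k$ and non-negative on those of $O_{k+1}$.
\item[(ii)] The pair $\ell^v_{k-1},\ell^v_k$ belongs to the colors of $O_k$ and $S_v$. The product is non-positive on the angles of $O_k$ and non-negative on the angle of $S_v$.
\item[(iii)] The pair $\ell^v_j,\ell^v_{j+2}$ belongs to $v$ and to the color obtained, up to sign, by negating $v_{j+2}$ and $v_{j+3}$. This negation changes the sign of $\ell^v_j\ell^v_{j+2}$.\qedhere
\end{enumerate}
\end{proof}

We call such colors $A,B$ \textbf{adjacent}, and say that lines parallel to $\{\ell=\ell'=0\}$ have \textbf{direction $AB$}. The adjacency graph is connected. The $24$ directions are distinct, and each is annihilated by only two face forms.

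Consider a locally finite family of tiles with integer weights. At a generic point of a line $L$ of direction $AB$, let $n_A$ be the total weight of the tiles of color $A$ that have an edge along $L$ through that point. Define $n_B$ likewise.

\begin{lem}\label{lem:edge}
Let $G$ be the weighted sum of the indicator functions of the tiles, and let $J$ be the jump of $G$ across a plane $\Pi$ parallel to the kernel of a face form. The jump of $J$ across a line $L\subset\Pi$ is $\pm(n_A-n_B)$ if $L$ has direction $AB$, and is zero if $L$ has none of the $24$ directions. In particular, every tiling satisfies
\begin{equation}\label{eq:edge}
n_A=n_B\le2\quad\text{on every line of direction }AB.
\end{equation}
\end{lem}

\begin{proof}
Only tiles with an edge along $L$ contribute. The contribution of such a tile is the alternating sum of its indicator function over the four quadrants around $L$. By Lemma \ref{lem:quadrants} this is $1$ for one color and $-1$ for the other. In a tiling $G=1$ almost everywhere, and each quadrant is occupied at most once.
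\end{proof}

This computation of jumps takes place in a plane transverse to $L$. It therefore applies equally to vertex cones of tiles, and to prisms in $\RR^4$.

\section{A tiling of $\RR^4$ by prisms}\label{sec:prisms}

Congruences in this section are modulo $2$. For $\epsilon\in\{0,1\}$, let $\cO_k(\epsilon)$ be the family of prisms $O_k+z$ with
\[
z_k\in\ZZ,\qquad z_{k-1},z_{k+1}\in\tfrac12+\ZZ,\qquad z_{k-1}-z_{k+1}\equiv\epsilon .
\]
Fix $(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3)=(0,0,1,1)$. For $v\in V$ the product $v_{k-1}v_{k+1}$ does not depend on $k$, and we write it as $(-1)^{\kappa_v}$. Let $\cS_v$ consist of the prisms
\[
\{\ell^v_j\ge m_j\ \forall j\}\ \text{ with }\textstyle\sum m_j=-1,\qquad
\{\ell^v_j\le m_j\ \forall j\}\ \text{ with }\textstyle\sum m_j=1,
\]
where $m\in\ZZ^4$ satisfies
\begin{equation}\label{eq:parity}
m_{k-1}+m_k\equiv\epsilon_k+\kappa_v\quad\text{for all }k .
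\end{equation}
These are translates of $S_v$ and $-S_v$. Modulo $2$, the system \eqref{eq:parity} has two solutions. They differ by $(1,1,1,1)$, and both have odd sum. Let $\cR$ be the union of the eight families $\cO_k(\epsilon_k)$ and $\cS_v$.

\begin{lem}\label{lem:ridges}
Let $\ell,\ell'$ be two forms of a color $A$. The two-dimensional faces parallel to $\{\ell=\ell'=0\}$ of the prisms of color $A$ in $\cR$ lie in the planes
\[
\{\ell=m,\ \ell'=m'\},\qquad m,m'\in\ZZ,\quad m+m'\equiv\eta,
\]
and cover each of them exactly once. Here $\eta$ equals $0$, $\epsilon_k+\kappa_v$ and $\epsilon_{j+1}+\epsilon_{j+2}$ for pairs of kinds \textup{(i)}, \textup{(ii)} and \textup{(iii)} respectively. The statement about $\cO_k(\epsilon_k)$ holds for either value of $\epsilon_k$.
\end{lem}

\begin{proof}
We work modulo $\RR A$, where the planes become lines.

The edges of $O_k+z$ parallel to $e_{k-1}$ are unit segments on the lines $w_k=z_k$, $w_{k+1}=z_{k+1}\pm\frac12$. Fix integer values of $w_k$ and $w_{k+1}$. For each $z_{k-1}\in\frac12+\ZZ$, exactly one of the two possible values of $z_{k+1}$ has the required parity. This settles kind (i), the edges parallel to $e_{k+1}$ being similar.

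Each remaining edge of $O_k+z$ ends at one of the apexes $z\pm\frac12e_k$. There $\ell^v_{k-1}$ and $\ell^v_k$ are integers, with sum $v_{k-1}z_{k-1}-v_{k+1}z_{k+1}\equiv\epsilon_k+\kappa_v$. Conversely, on a line with such values, every point with $w_k\in\frac12+\ZZ$ is an apex of exactly two members of the family. Their edges continue along the line to the two nearest points with $w_k\in\ZZ$.

For $\cS_v$, the parity of $m+m'$ is given by \eqref{eq:parity}. Fix $m,m'$ accordingly, and use a third form $\ell^v_i$ as a coordinate on the line. The segment $[n,n+1]$ could be an edge of a translate of $S_v$ with $m_i=n$, or of $-S_v$ with $m_i=n+1$. Exactly one of these satisfies \eqref{eq:parity}.
\end{proof}

\begin{prop}\label{prop:prisms}
The family $\cR$ tiles $\RR^4$, and its group of periods is $\Lambda$.
\end{prop}

\begin{proof}
Let $G$ be the sum of the indicator functions of the prisms. It can jump only across hyperplanes $\{\ell=m\}$, with $\ell$ a face form and $m\in\ZZ$. By Lemmas \ref{lem:edge} and \ref{lem:ridges}, the jump is constant along each such hyperplane. The hyperplane contains a point of $\ZZ^4$, and $\cR$ is invariant under reflection in that point. So the jump equals its own negative, and $G$ is almost everywhere constant.

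The cross-section of $O_k$ has volume $1/3$, and the centers form a coset of a lattice of covolume $2$. Thus $\cO_k(\epsilon_k)$ has density $1/6$. In the coordinates $\ell^v_0,\ell^v_1,\ell^v_2$, the cross-sections of $\pm S_v$ have volume $1/6$, and a quarter of the integer triples occur for each sign. Thus $\cS_v$ has density $1/12$. Hence $G=4/6+4/12=1$.

The translations preserving all the families $\cO_k(\epsilon_k)$ form $\Lambda$. They also preserve \eqref{eq:parity}.
\end{proof}

\begin{defn}[Standard tilings]
For $z\in\RR^4$, the \textbf{standard tiling} $y_z\in X_{\T_t}$ is the section of $\cR+z$ by $E$.
\end{defn}

A prism is determined by its section. So $z\mapsto y_z$ is a continuous, injective and $E$-equivariant map $\RR^4/\Lambda\to X_{\T_t}$. We have to show that it is onto. The following property will be used twice.

\begin{lem}\label{lem:norows}
No standard tiling contains both a tile and its translate by one of its edge vectors.
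\end{lem}

\begin{proof}
An edge vector of $O_k$ either has half-integer entries or changes the parity of $z_{k-1}-z_{k+1}$. An edge vector of $\pm S_v$ changes the parity of exactly two of the $m_j$.
\end{proof}

\section{Balls that determine a tiling}\label{sec:coding}

Two tilings \textbf{agree} on a set if they have the same tiles meeting it. This section proves the following.

\begin{prop}\label{prop:extension}
For every compact set $K$ of admissible forms there is $R>0$ such that, for $t\in K$, a tiling in $X_{\T_t}$ that agrees with a standard tiling on a ball of radius $R$ is equal to it.
\end{prop}

\subsection{A potential at each vertex}

All the shapes can be read off from one configuration of eight points, much as in Maxwell's reciprocal figures. Put $u_{jk}=t_je_k-t_ke_j\in E$, and
\[
M_0=u_{02},\qquad M_1=u_{02}+u_{13},\qquad M_2=u_{13},\qquad M_3=0 .
\]
Then $M_j-M_{j-1}=u_{j,j+2}$ and
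\begin{equation}\label{eq:par}
M_0+M_2=M_1+M_3 .
\end{equation}

\begin{defn}[Nodes]
The \textbf{nodes} are the points $P_j^\pm=M_j\pm u_{j,j+1}$. Write $I_j=\{P_j^+,P_j^-\}$. The set $N_A$ of nodes of a color $A$ is
\[
N_{e_j}=I_{j-1}\cup I_j,\qquad N_v=\{P_j^{\sigma_j}: j\in\ZZ/4\ZZ\},\ \text{ where }\sigma_j=v_{j+1}v_{j+2}.
\]
\end{defn}

The sets $N_v$ correspond to the four choices of signs with $\sigma_0=\sigma_2$ and $\sigma_1=\sigma_3$.

The midpoints of the edges of the tetrahedron $N_{e_j}$, measured from its center, are $\pm\frac12u_{j,j+2}$ and $\frac12(\pm u_{j,j+1}\pm u_{j,j-1})$. Since $u_{jk}=t_j\pi_{e_j}(e_k)$, they span the tile of color $e_j$, dilated by $|t_j|$. For a tetrahedral color,
\[
P_j^{\sigma_j}-P_{j-1}^{\sigma_{j-1}}=v_{j+2}\bigl(t_jv-t(v)e_j\bigr)=-v_0v_2\,t(v)\,\pi_v(v_je_j).
\]
The vectors $\pi_v(v_je_j)$ join consecutive vertices of $S_v\cap E$. So the two tiles of color $v$ are a positive and a negative homothet of the tetrahedron $N_v$.

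It follows that the vertex cones of the tiles of color $A$ are
\[
C_{A,U}=\operatorname{cone}\{Q-P:\ P\in U,\ Q\in N_A\setminus U\},\qquad U\subset N_A,
\]
where $|U|=2$ for octahedral colors and $|U|\in\{1,3\}$ for tetrahedral ones. The listed vectors are exactly the edges of the cone.

Call $P_j^+$ and $P_{j+2}^-$ \textbf{opposite}. Each of the $24$ non-opposite pairs of nodes lies in exactly two sets $N_A,N_B$, and so spans a line of direction $AB$. Each of the $32$ triples without an opposite pair lies in one of the sets $N_A$.

\begin{lem}\label{lem:potential}
Consider a weighted family of tiles with $n_A=n_B$ on all lines, and a point $a\in E$. Let $\omega_{A,U}$ be the weight of the tile of color $A$ that has $a$ as a vertex with cone $C_{A,U}$. There is a function $h$ on the nodes such that, for every color $A$,
\[
h|_{N_A}=\sum_U\omega_{A,U}1_U+\text{\rm constant}.
\]
For an octahedral color,
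\begin{equation}\label{eq:weights}
2(\omega_{A,U}-\omega_{A,N_A\setminus U})=\sum_{P\in U}h(P)-\sum_{P\in N_A\setminus U}h(P).
\end{equation}
\end{lem}

\begin{proof}
Let $h_A=\sum_U\omega_{A,U}1_U$. For distinct $P,Q\in N_A\cap N_B$, the number $h_A(P)-h_A(Q)$ is the jump of $n_A$ at $a$ in the direction $Q-P$. Hence it equals $h_B(P)-h_B(Q)$. These numbers define a $1$-cochain on the graph of non-opposite pairs, with sum zero around every triangle. The triangles form the $2$-skeleton of the four-dimensional cross-polytope, which is simply connected. So the cochain is a coboundary. Formula \eqref{eq:weights} is immediate.
\end{proof}

We call $h$ the \textbf{potential} at $a$.

\subsection{Upward cones are independent}

Given a linear form $\xi$ on $E$, we refer to its values as heights. Call $\xi$ \textbf{generic} if it vanishes on none of the $24$ directions. In that case $C_{A,U}$ is the cone at the lowest vertex of its tile exactly when $U$ consists of the $|U|$ lowest nodes of $N_A$. We call these cones \textbf{upward}.

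\begin{lem}\label{lem:generic}
In Lemma \ref{lem:potential}, suppose that every cone of non-zero weight is upward for some fixed generic $\xi$. Then all the weights $\omega_{A,U}$ vanish.
\end{lem}

\begin{proof}
The potential obeys two rules:
\begin{enumerate}
\item[(O)] in an octahedral color, $h$ agrees on the two lowest nodes, and on the two highest nodes;
\item[(T)] in a tetrahedral color, $h$ agrees on the two middle nodes.
\end{enumerate}
It suffices to show that these rules force $h$ to be constant. If not, a level set $Z$ of $h$ is a non-empty proper set of nodes whose indicator function obeys them.

\emph{No such $Z$ meets every $N_v$ in an odd number of nodes.} Suppose that it does. Whenever $Z$ splits $N_A$, the rules show that one of the two parts is a set $U$ with $C_{A,U}$ upward. Let $G$ be the sum of the indicator functions of these cones. A non-opposite pair of nodes separated by $Z$ gives an upward edge of exactly one cone in each of its two colors, and there are no other edges. By Lemma \ref{lem:edge}, the jump of $G$ across every face plane is constant. It vanishes where $\xi<0$, so it is zero. Thus $G$ is constant, which is absurd.

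By (O), the numbers $|Z\cap I_j|$ all have the same parity. So either all of them equal $1$, or $Z$ is a union of some of the $I_j$. In both cases the numbers $|Z\cap N_v|$ have a common parity. It must be even, and then $|Z\cap N_v|=2$ for some $v$. Arrange this $N_v$ in a cycle by the index $j$. Each of its nodes has a neighbor that is separated from it by $Z$. There are three cases.

If $|Z\cap I_j|=1$ for all $j$, then by (O) the set $Z$ is the higher pair in every octahedral color, or the lower pair in every one. Hence all comparisons between a node of $Z\cap N_v$ and a neighbor outside $Z$ go the same way. So $Z$ separates the highest node of $N_v$ from the lowest, and therefore separates the middle two. This contradicts (T).

If $Z=I_j\cup I_{j+1}$, then by (O) the pair $I_j$ lies entirely above or below $I_{j-1}$, and $I_{j+1}$ lies entirely above or below $I_{j+2}$. By \eqref{eq:par} these comparisons go the same way, and we obtain the same contradiction.

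If $Z=I_j\cup I_{j+2}$, then each $I_i$ lies entirely above or below $I_{i+1}$. Choose $i$ with $M_i$ highest. By \eqref{eq:par} the point $M_{i+2}$ is lowest, so $I_i$ lies above all other nodes. Then $I_i$ obeys both rules and meets every $N_v$ once, which we have excluded.
\end{proof}

\subsection{Proof of Proposition \ref{prop:extension}}

Suppose that the proposition fails. Then there are $t^{(n)}\in K$, tilings $x_n$, and standard tilings $y_n\neq x_n$ that agree with $x_n$ on balls of radius $n$. Let $D_n$ be their symmetric difference, with weight $1$ on tiles of $x_n$ and $-1$ on tiles of $y_n$. It satisfies $n_A=n_B$. Translate so that the origin is a point of $\bigcup D_n$ nearest to the center of the ball.

Take limits along a non-principal ultrafilter. The forms converge to some $t\in K$. The largest concentric open balls that avoid $\bigcup D_n$ converge to a half-space $\{\xi<0\}$ in $E_t$. Heights of nodes will refer to $t$ and $\xi$.

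Distinct tiles may have the same limit, so we keep track of sequences. For the rest of this proof, a \emph{point} is a bounded sequence of points, and a \emph{tile of $D$} is a bounded sequence of tiles of $D_n$. Two sequences are identified only if they are equal for almost all $n$. A tile of $D$ has a well-defined shape and sign, and its limit lies in $\{\xi\ge0\}$.

Call a point, or a tile of $D$, \textbf{low} if its limit meets $\{\xi=0\}$. There is at least one low tile. All the lowest vertices of a low tile are low points. Conversely, if a low point is a vertex of a tile of $D$, then it is a lowest vertex of that tile. Lemma \ref{lem:potential} applies at every point. We show that there are no low tiles.

\medskip
\emph{Case 1: $\xi$ is not a multiple of a face form.} Suppose that $\xi$ vanishes on the direction $AB$. Exactly one of the four quadrants of Lemma \ref{lem:quadrants} lies in $\{\xi\ge0\}$. So exactly one shape $T$, say of color $A$, has a bottom edge in this direction.

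At an end of the bottom edge of a low tile of shape $T$, the function $n_B$ does not jump. Hence $n_A$ does not jump either, and the translate of the tile by this edge lies in $D$ with the same sign. By Lemma \ref{lem:norows} the sign is positive. Now apply $n_A=n_B$ at a generic point of the edge. Every tile of $D$ counted there is low and of shape $T$, hence positive. This gives $n_A>0=n_B$, a contradiction.

So every low tile has a unique lowest vertex. Its cone there is upward for every generic form close to $\xi$. Lemma \ref{lem:generic} shows that there are no low tiles.

\medskip
\emph{Case 2: $\xi$ is a multiple of a face form.} After shifting indices, this form is $w_0+\sigma w_1$ with $\sigma=\pm1$. It vanishes on $u_{23}$, on $P_1^{-\sigma}-M_2=u_{02}-\sigma u_{12}$, and on $P_3^{-\sigma}-M_2=u_{31}-\sigma u_{30}$. So the two nodes of $I_2$ and the nodes $P_1^{-\sigma},P_3^{-\sigma}$ have the same height, from which we measure the heights of all nodes. They account for all six directions in $\ker\xi$, so no other non-opposite nodes have equal heights.

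Write
\[
I_0=\{r,s\},\qquad I_1=\{p_0,p\},\qquad I_2=\{r_0,s_0\},\qquad I_3=\{q_0,q\},
\]
where $p_0,q_0,r_0,s_0$ have height zero and $r,r_0$ have the same superscript. Four colors have horizontal faces, and we call them \emph{flat}. The node sets are as follows.
\[
\begin{array}{l|cc|cc}
&\multicolumn{2}{c|}{\text{octahedral}}&\multicolumn{2}{c}{\text{tetrahedral}}\\ \hline
\text{not flat}&\{p_0,p,r,s\}&\{q_0,q,r,s\}&\{r_0,r,p,q\}&\{s_0,s,p,q\}\\
\text{flat}&\{r_0,s_0,p_0,p\}&\{r_0,s_0,q_0,q\}&\{p_0,q_0,r_0,r\}&\{p_0,q_0,s_0,s\}
\end{array}
\]
At every low point the potential obeys (O) and (T) for the colors in the first row. These rules are unchanged if $\xi$ is negated. By \eqref{eq:par}, after relabeling we may therefore apply them as if
\[
\xi(p)+\xi(q)=\xi(r)+\xi(s)\ge0,\qquad \xi(p)>\xi(q),\qquad\xi(r)>\xi(s).
\]
Then $p,r$ are the highest nodes of $\{p_0,p,r,s\}$, so
\begin{equation}\label{eq:pr}
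h(p)=h(r),\qquad h(p_0)=h(s).
\end{equation}
We claim that the two flat octahedral colors have no low tiles. The lowest vertices of these octahedra correspond to the three pairs of nodes of height zero, or to their three complements. In either case \eqref{eq:weights} determines their weights.

Suppose first that $\xi(q)<0$. Rule (T) for $\{r_0,r,p,q\}$ and \eqref{eq:pr} give $h(r_0)=h(p)$. We also have $h(s_0)=h(s)$. If $\xi(s)>0$ this is rule (T) for $\{s_0,s,p,q\}$. If $\xi(s)<0$ it follows from the same rule, because (O) gives $h(q)=h(s)$. Thus
\[
h(r_0)+h(s_0)=h(p_0)+h(p)
\]
at every low point. By \eqref{eq:weights}, one of the lowest vertices of the first flat octahedron always has weight zero, so this color has no low tiles. Consequently $h$ is constant on $r_0,s_0,p_0,p,r,s$. Rule (O) for $\{q_0,q,r,s\}$ now gives $h(q)=h(q_0)$. Hence $h(r_0)+h(q_0)=h(s_0)+h(q)$, and the second flat octahedral color has no low tiles either.

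Suppose next that $\xi(q)>0$. If $\xi(s)<\xi(q)$, rule (O) gives $h(q)=h(r)$ and $h(q_0)=h(s)$. Otherwise the heights decrease along $p,r,s,q$, and the rules give $h(s)=h(r)=h(q)=h(q_0)$. In both cases
\[
h(p)=h(q),\qquad h(p_0)=h(q_0).
\]
The nodes $p$ and $q$ are on the same side of height zero. So at every low point, corresponding lowest vertices of the two flat octahedra have equal weights.

The bottom edges of these octahedra parallel to $r_0-s_0$ have lengths proportional to $1/|t_2|$ and $1/|t_3|$. The lengths differ: each of the vectors $e_2\pm e_3$ is annihilated by three face forms, so an admissible form does not vanish on it. If either color has a low tile, then so does the color with the shorter edge. At the two ends of that edge we find two tiles of the other color, with the same sign. They differ by a non-zero vector that is parallel to one of their edges and shorter than it. So they overlap, which is impossible for two tiles of one tiling. This proves the claim.

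By the claim and \eqref{eq:pr}, $h$ is constant at every low point. So low tiles can only have a flat tetrahedral color. Such a color has one shape standing on a face and one standing on a vertex. Constancy of $h$ says that, at each low point, the three bottom vertices of the first shape have a common weight, and the bottom vertex of the second has the opposite weight.

Suppose that this weight is non-zero somewhere. Then three tiles of the first shape have the same sign and differ by edge vectors, so they are positive by Lemma \ref{lem:norows}. At two bottom vertices of one of them stand two negative tiles of the second shape. These differ by an edge vector, contradicting Lemma \ref{lem:norows}. \qed

\section{Classification of the tilings}\label{sec:class}

Fix a compact set $K$ of admissible forms. In this section $c,C>0$ and the implied constants depend only on $K$. A point is a \textbf{mixed vertex} of a tiling if it is a vertex of two tiles of different colors. We show that a large ball without mixed vertices contains a standard patch, and then that such balls exist.

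\subsection{Balls without mixed vertices}

\begin{lem}\label{lem:unmixed}
For every $R$ there is $\rho$ such that the following holds for $t\in K$. If a tiling $x$ has no mixed vertex in a ball $B_\rho$, then it agrees with a standard tiling on the concentric ball $B_R$.
\end{lem}

\begin{proof}
Let $a\in B_\rho$ be a vertex of an octahedron of color $A=e_{k+2}$. Every pair in $N_A$ belongs to another color, which has no vertex at $a$. So the potential at $a$ is constant on $N_A$. By \eqref{eq:weights}, the reflection of the octahedron in $a$ also belongs to $x$. This reflection is its translate by a diagonal. The diagonals $\pi_A(e_k)$ and $\pi_A(e_{k-1}\pm e_{k+1})$ generate the lattice of periods of a section of $\cO_k(0)$. Hence, for large $\rho$, the tiles of color $A$ that meet $B_{\rho/2}$ are those of some number $\nu_k\ge0$ of translates of this section.

Let $d_A$ be the proportion of $B_{\rho/2}$ covered by the color $A$. For each direction $AB$, the total length of the edges in that direction, divided by the volume, is the same for all tiles of color $A$. Integrating \eqref{eq:edge} gives $d_A=\lambda_{AB}d_B+O(1/\rho)$, where $\lambda_{AB}>0$ depends only on $t$, and does so continuously. Also $\sum d_A=1$, and the adjacency graph is connected. So the $d_A$ are within $O(1/\rho)$ of their values in a standard tiling. In particular $\nu_k/6=1/6+O(1/\rho)$, and so $\nu_k=1$.

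Thus the octahedra meeting $B_{\rho/2}$ are sections of families $\cO_k(0)+z^k$, with $z^k\in\RR^4$. By \eqref{eq:edge} and Lemma \ref{lem:ridges} for pairs of kind (i), the coordinates $k$ and $k+1$ of $z^k-z^{k+1}$ are integers. Define $z\in\RR^4$ by $z_j=z^j_j$. Then the coordinates $k-1,k,k+1$ of $z^k-z$ are integers. So the four families are $\cO_k(\epsilon_k')+z$, for some $\epsilon'_k\in\{0,1\}$.

By \eqref{eq:edge} there are tetrahedra meeting $B_{\rho/4}$. Take any one of them, of color $v$, with faces on the planes $\ell^v_j(w-z)=m_j$. By \eqref{eq:edge}, its four edges of kind (ii) lie on lines that carry edges of octahedra. Lemma \ref{lem:ridges} gives $m_j\in\ZZ$ and
\begin{equation}\label{eq:parity2}
m_{k-1}+m_k\equiv\epsilon'_k+\kappa_v\pmod2 .
\end{equation}
Since $\sum m_j=\pm1$, both $\epsilon_0'+\epsilon_2'$ and $\epsilon'_1+\epsilon'_3$ are odd. Replacing $z$ by $z+e_j$ changes exactly $\epsilon'_{j-1}$ and $\epsilon'_{j+1}$. So we may assume that $\epsilon'_k=\epsilon_k$ for all $k$. Then \eqref{eq:parity2} becomes \eqref{eq:parity}, and every tile of $x$ meeting $B_{\rho/4}$ belongs to $y_z$.
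\end{proof}

\subsection{Mixed vertices are rare}

\begin{defn}[$H$-free forms]
An admissible form $t$ is \textbf{$H$-free} if, for all vectors $z_A\in\frac12\ZZ^4$ of length at most $H$, indexed by the eight colors,
\[
\sum_A\pi_A(z_A)=0\quad\text{ implies }\quad\pi_A(z_A)=0\ \text{ for all }A.
\]
\end{defn}

\begin{lem}\label{lem:free}
For every $H$ there is a non-zero integer polynomial $F$ such that each admissible $t$ with $F(t)\ne0$ is $H$-free.
\end{lem}

\begin{proof}
If $z_A\notin\RR A$ for some $A$, the rational function $t\mapsto\sum_B\pi_B(z_B)$ has a pole along $t(A)=0$. So one of its coordinates has a non-zero numerator. Multiply these numerators over the finitely many choices of the vectors.
\end{proof}

We use the Loomis--Whitney inequality \cite{LW} in the following form. If the projections of a finite set $Y\subset\RR^3$ along three independent directions have at most $n$ points each, then $|Y|\le n^{3/2}$.

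\begin{lem}\label{lem:rare}
For every $\rho$ there is $H$ such that, for all $H$-free $t\in K$, every tiling has a ball of radius $\rho$ without mixed vertices.
\end{lem}

\begin{proof}
We will choose $\delta>0$ small and then $r$ large, depending only on $\rho$ and $K$. Let $\cG$ be the multigraph formed by the vertices and edges of the tiles contained in $B_{2r}$. Two edges are incident only if they share an endpoint. There are at most $Cr^3$ edges. An edge vector of color $A$ is the image under $\pi_A$ of a vector of $\frac12\ZZ^4$ of length at most $2$. So we can choose $H$, in terms of $r$, such that $H$-freeness applies to every signed sum that uses each edge of $\cG$ at most twice.

\emph{Step 1: edges continue along lines.} On a line $L$ of direction $AB$, orient the edges of color $A$ one way and those of color $B$ the other way. By \eqref{eq:edge}, every point has equal in-degree and out-degree. A directed cycle in $\cG$ along $L$ would equate a positive multiple of an edge vector of $A$ with a positive multiple of one of $B$. This is excluded by $H$-freeness. So, starting from an edge on $L$ inside $B_r$, we can follow a directed path until it leaves $\cG$. The path has at least $cr$ edges, all on $L$.

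\emph{Step 2: most tiles lie in a few components.} For a color $A$, let $\cG_A$ be obtained from $\cG$ by deleting the edges of color $A$. Let $\Gamma$ be a component of $\cG_A$, with $e(\Gamma)$ edges. Let $n(\Gamma)$ be the number of tiles in $B_r$ whose edges belong to $\Gamma$.

A shape of color $B\ne A$ has three independent edge directions other than $AB$. Distinguish one of its edges in each of them. By Step 1, a line that contains a distinguished edge of a tile counted by $n(\Gamma)$ contains at least $cr$ edges of $\Gamma$. So there are at most $e(\Gamma)/(cr)$ such lines. Applying the Loomis--Whitney inequality to the positions of the tiles of each shape gives
\[
n(\Gamma)\le C\,\bigl(e(\Gamma)/r\bigr)^{3/2}.
\]
Call $\Gamma$ \emph{light} if $e(\Gamma)\le\delta r^3$, and \emph{heavy} otherwise. For light components, $n(\Gamma)\le C\delta^{1/2}e(\Gamma)$. So together they contain at most $C\delta^{1/2}r^3$ tiles in $B_r$. There are at most $C/\delta$ heavy components.

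\emph{Step 3: counting mixed vertices.} Let $a\in B_{r/2}$ be a mixed vertex. For every color $A$, it is a vertex of a tile in $B_r$ of another color. Let $\Gamma_A(a)$ be its component in $\cG_A$. By Step 2, at most $C\delta^{1/2}r^3$ of these vertices lie in some light component.

The eight components $\Gamma_A(a)$ determine $a$. Indeed, suppose that $b$ has the same components. For each $A$, a path in $\cG_A$ writes $b-a$ as a sum of eight contributions, one from each color, in which the contribution of $A$ is zero. By $H$-freeness, the eight expressions have the same contribution from each color. So all contributions vanish and $a=b$.

Thus $B_{r/2}$ contains at most $C\delta^{1/2}r^3+(C/\delta)^8$ mixed vertices. It also contains $c(r/\rho)^3$ disjoint balls of radius $\rho$. For small $\delta$ and then large $r$, one of these balls has no mixed vertex.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:periodic} and \ref{thm:aperiodic}}

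\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $R$, $\rho$, $H$ and $F$ successively from Proposition \ref{prop:extension} and Lemmas \ref{lem:unmixed}, \ref{lem:rare} and \ref{lem:free}. For $t\in K$ with $F(t)\neq0$, these results show that every tiling is standard. So $z\mapsto y_z$ is an equivariant homeomorphism $\RR^4/\Lambda\to X_{\T_t}$.

Some two tiles of different colors $A,B$ share a two-dimensional piece of a face. They remain in contact when $z$ changes by a small vector $\zeta\notin E$, while their relative position changes by $\pi_A(\zeta)-\pi_B(\zeta)\ne0$. So finite local complexity fails.

Suppose that $y_z$ has a fault in the direction $u\in E$. Translating the corresponding subfamily by $\tau u$ gives a path of tilings $y_{z+\zeta(\tau)}$, with $\zeta$ continuous and $\zeta(0)=0$. Along this path all tiles of color $A$ move by $\pi_A(\zeta(\tau))$. So each color is either at rest or moves by $\tau u$, and both cases occur. Subtracting $\tau u$ if necessary, we may assume that at least two colors are at rest and some color is not. But then $\zeta(\tau)$ is a multiple of two different colors, so $\zeta(\tau)=0$, a contradiction.
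\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:periodic} and \ref{thm:aperiodic}]
Let $t^*$ have algebraically independent coefficients. By the Lindemann--Weierstrass theorem we may take $(e,e^{\sqrt2},e^{\sqrt3},e^{\sqrt5})$. Then $t^*$ is admissible. Apply Theorem \ref{thm:main} to a compact neighborhood $K$ of $t^*$ consisting of admissible forms.

We have $F(t^*)\neq0$. Moreover $E_{t^*}\cap\Lambda=\{0\}$, and $t^*(\Lambda)$ is dense in $\RR$. So the action is free and minimal, which proves Theorem \ref{thm:aperiodic}.

Every rational $t$ close enough to $t^*$ also has $F(t)\neq0$. For such $t$, all tilings have the stabilizer $E_t\cap\Lambda$, a lattice of rank three. The orbits correspond to the points of the circle $\RR/t(\Lambda)$. The vertices of the tiles are rational, so they are integral in a suitable basis of $E_t$. This proves Theorem \ref{thm:periodic}.
\end{proof}

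\section{Pointwise periodic tilings with varying lattices}\label{sec:four}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Denote the first four coordinates of $\RR^d$ by $a,b,p,q$, and let $L=\ZZ^2\times\{0\}\times3\ZZ\times\ZZ^{d-4}$. For $\chi\in\{a,b,a+b\}$, put
\[
\chi^+=\{\chi\in[0,\tfrac12]+\ZZ\},\qquad \chi^-=\{\chi\in[\tfrac12,1]+\ZZ\}.
\]
Let $P_i=\{i\le p\le i+1\}$ and $Q_i=\{q\in[i,i+1]+3\ZZ\}$. The two bodies
\begin{align*}
Y&=(P_0\cap a^+)\cup(P_1\cap Q_0\cap b^+)\cup(P_{-1}\cap Q_0\cap b^-)\cup(P_{-1}\cap Q_2\cap(a+b)^-),\\
Y'&=(P_0\cap a^-)\cup(P_1\cap Q_1\cap b^+)\cup(P_{-1}\cap Q_1\cap b^-)\cup(P_{1}\cap Q_2\cap(a+b)^+)
\end{align*}
are $L$-invariant. Their interiors are connected, because the stripes over $P_0$ cross those over $P_{\pm1}$. The translates
\[
Y_n=Y+(\alpha_n,\beta_n,2n,0,\dots,0),\qquad Y'_n=Y'+(\alpha'_n,\beta'_n,2n,0,\dots,0),\qquad n\in\ZZ,
\]
tile $\RR^d$ exactly when, modulo $1$,
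\begin{equation}\label{eq:gears}
\alpha_n\equiv\alpha_n',\qquad\beta_n\equiv\beta_{n+1},\qquad\beta'_n\equiv\beta'_{n+1},\qquad\alpha'_n+\beta'_n\equiv\alpha_{n+1}+\beta_{n+1}.
\end{equation}
Each congruence comes from an interface between stripes $\chi^+$ and $\chi^-$ of two bodies. The bodies can slide along it in the direction of the line $\{\chi=0\}$ of the $(a,b)$-plane.

We enforce this structure with the usual bumps and dents. Cut the stripes of $Y$ and $Y'$, $L$-periodically, into parallelepipeds, and make two kinds of small $L$-periodic changes.
\begin{enumerate}
\item Whenever two cells of one body share a $(d-1)$-dimensional piece of boundary, add a simplicial spike to one cell and remove it from the other.
\item On each of the four kinds of interface, choose two $L$-orbits of lines in the sliding direction. Along the first, add a ridge to one body and remove it from the other. Along the second, do the reverse. Here a ridge is the product of a line with a $(d-1)$-dimensional spike.
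\end{enumerate}
Choose the side facets of each $L$-orbit of spikes or ridges in directions used nowhere else. The modified cells are polyhedral balls. Let $\T$ contain one cell from each $L$-orbit. Every solution of \eqref{eq:gears} gives a $\T$-tiling.

Conversely, take a $\T$-tiling. A side facet of a dent can only be covered by a tile with the matching spike. At the tip of the dent, the tangent cone of that tile contains no line, so the two tips coincide. Hence each tile belongs to a complete translate of $Y$ or $Y'$. In the same way, the bottom line of a groove is the crest of a matching ridge. So each body has the prescribed neighbor across each of its interfaces, up to $L$ and the sliding direction. After a translation, the tiling therefore contains bodies of the form $Y_n$ and $Y_n'$ for every $n$.

There is only one body of each kind for each $n$. Indeed, for any vector in the $(a,b)$-plane, one of $a$, $b$, $a+b$ is at distance at least $1/6$ from $\frac12+\ZZ$. So two such bodies would overlap, provided the changes above are small. It follows that \eqref{eq:gears} holds and that these bodies fill the space.

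By \eqref{eq:gears}, the class $\theta=\beta'_n-\beta_n\in\RR/\ZZ$ does not depend on $n$, and $\alpha'_n\equiv\alpha_n\equiv\alpha_0+n\theta$. Every $\theta$ occurs. The stabilizer of the tiling is the lattice
\[
L+\ZZ(\theta,0,2,0,\dots,0),
\]
so $\T$ is totally periodic.

Let $x_\theta$ be the tiling with $\alpha_0=\beta_0=0$. Then $x_{1/(2n)}\to x_0$. Translation by $(0,0,-2n,0,\dots,0)$ fixes $x_0$, while it takes $x_{1/(2n)}$ to $x_{1/(2n)}+(\frac12,0,\dots,0)$. The latter converges to a tiling different from $x_0$. So the action is not equicontinuous.
\end{proof}

\section{Concluding remarks and further directions}

\subsection{Exceptional parameters}

Theorem \ref{thm:main} applies to an open dense set of forms of full measure. Thus totally periodic sets and aperiodic sets are both dense in the family $\T_t$. The radius in Proposition \ref{prop:extension} comes from compactness, so we have not computed $F$. All but finitely many decimal truncations of $t^*$ give examples for Theorem \ref{thm:periodic}, but our proof does not certify a particular one.

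\begin{question}
Is every $\T_t$-tiling standard for every admissible $t$?
\end{question}

\subsection{What remains of periodicity}

Theorems \ref{thm:periodic} and \ref{thm:four} leave room for two weaker positive statements. The second is an analogue of the periodic orbit conjecture for flows, which Sullivan disproved \cite{Su}.

\begin{question}
Is the action of a totally periodic finite set of balls in $\RR^3$ always equicontinuous?
\end{question}

\begin{question}
For a totally periodic finite set of tiles in $\RR^d$, are the covolumes of the stabilizers bounded?
\end{question}

\begin{thebibliography}{99}

\bibitem{BO} M.~Barge and C.~Olimb. Asymptotic structure in substitution tiling spaces. \emph{Ergodic Theory Dynam. Systems}, 34:55--94, 2014.

\bibitem{BL} M.~Boyle and D.~Lind. Expansive subdynamics. \emph{Trans. Amer. Math. Soc.}, 349:55--102, 1997.

\bibitem{dB} N.~G. de~Bruijn. Algebraic theory of Penrose's non-periodic tilings of the plane, I and II. \emph{Indag. Math.}, 43:39--66, 1981.

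\bibitem{Fr} N.~P. Frank. Tilings with infinite local complexity. arXiv:1312.4987.

\bibitem{GGRT} J.~Greb\'ik, R.~Greenfeld, V.~Rozho\v{n} and T.~Tao. Measurable tilings by abelian group actions. arXiv:2203.01511.

\bibitem{KL} J.~Kellendonk and D.~Lenz. Equicontinuous Delone dynamical systems. arXiv:1105.3855.

\bibitem{Ke} R.~Kenyon. Rigidity of planar tilings. \emph{Invent. Math.}, 107:637--651, 1992.

\bibitem{LL} N.~Lev and B.~Liu. Multi-tiling and equidecomposability of polytopes by lattice translates. arXiv:1804.09920.

\bibitem{LW} L.~H. Loomis and H.~Whitney. An inequality related to the isoperimetric inequality. \emph{Bull. Amer. Math. Soc.}, 55:961--962, 1949.

\bibitem{MS} T.~Meyerovitch and V.~Salo. On pointwise periodicity in tilings, cellular automata and subshifts. arXiv:1703.10013.

\bibitem{NW} P.~W. Nowak and S.~Weinberger. Homological aperiodic tilings of 3-dimensional geometries. arXiv:1201.0919.

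\bibitem{OA} OpenAI. A translational tile with no fully periodic tiling in dimension three. Preprint, github.com/openai/math, 2026.

\bibitem{Su} D.~Sullivan. A counterexample to the periodic orbit conjecture. \emph{Publ. Math. IH\'ES}, 46:5--14, 1976.

\bibitem{Ts} I.~Tsiokos. A strongly aperiodic monotile in three dimensions. arXiv:2609.19214.

\end{thebibliography}

\end{document}
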